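\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Equations and syzygies of polynomials with a multiple root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine a minimal set of generators, and all the graded Betti numbers, of the ideal of the variety of monic complex polynomials of degree $n$ having a root of multiplicity at least $p$. This solves, for all $n$ and $p$, the Sylvester--Cayley problem for one multiple root in the grading considered by Kasatani, Miwa, Sergeev and Veselov. The generators are explicit sums of multiples of Garnir polynomials, they form a Gr\"obner basis, and the Betti numbers are given by a positive sum over admissible partitions. The proof applies the unitary representations of Cherednik algebras carried by ideals of subspace arrangements, not to the $p$-equals arrangement itself, but to $(p-1)$-equals arrangements in other dimensions.
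\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview} A polynomial has a double root when its discriminant vanishes. The problem of finding the equations for other coincidences among the roots goes back to Sylvester and Cayley \cite{Cay}. Its basic case asks for the ideal $J$ of the monic polynomials of degree $n$ with a root of multiplicity at least $p$.

As a vector space $J$ is understood: Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} gave a basis of Jack polynomials, and hence the Hilbert series. This does not determine the minimal generators. Kasatani, Miwa, Sergeev and Veselov take up the degrees of the generators at the end of \cite{KMSV}, where they report computer calculations for triple roots with $n\leq 8$. For binary forms, Weyman \cite{Wey} proved that when $p>n/2$ the ideal is generated in degree at most four in the coefficients; see also \cite{Chi}.

In this paper we find the minimal generators and the whole graded Betti table of $J$, for every $n$ and $p$. We work with monic polynomials and grade by degree in the roots, as in \cite{KMSV}. The homogeneous ideal of binary forms can require more generators, and we do not determine its Betti numbers.

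\subsection{Multiple roots and their equations} The two main theorems can be stated in the language of symmetric functions alone. Fix integers $3\leq p\leq n$, and put
$$m=p-1\quad\text{and}\quad k=p-2.$$
Let $R=\CC[x_1,\dots,x_n]^{S_n}$ be the polynomial ring in the coefficients of $\prod(t-x_i)$. We call the degree in the $x_i$ the \emph{weight}. The ideal $J\subseteq R$ consists of the symmetric polynomials that vanish whenever $p$ of the variables are equal.

Let $\PP$ be the set of pairs $(d,\lambda)$ in which $d$ is a positive integer with $\nu:=(d+1)m-n\geq0$, and $\lambda$ is a sequence of $\nu$ integers such that
$$d\geq\lambda_1\geq\cdots\geq\lambda_\nu\geq0\quad\text{and}\quad \lambda_i-\lambda_{i+k}\geq2\quad\text{for }1\leq i\leq\nu-k.$$
We write $|\lambda|$ for the sum of the entries and $\ell(\lambda)$ for the number of non-zero entries. The set $\PP$ is in bijection with the compositions of $n$ whose parts are less than $p$ and whose adjacent parts sum to at least $p$ (see \ref{monomial section}).

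To $(d,\lambda)\in\PP$ we attach a polynomial. For $1\leq a\leq k$ let $\lambda^a=(\lambda_a,\lambda_{a+k},\lambda_{a+2k},\dots)$, let $\nu_a$ be its number of entries, and define a partition $\rho^a$ by
$$\rho^a_i=d-\lambda^a_{\nu_a+1-i}-2(\nu_a-i)\quad\text{for }1\leq i\leq \nu_a.$$
For $B\subseteq\{1,\dots,n\}$ let $x_B$ be the corresponding set of variables and $\Delta(x_B)$ its Vandermonde determinant. We put
\begin{equation}\label{F def}
F_{d,\lambda}=\sum_{(B_0,\dots,B_k)}\Delta(x_{B_0})^2\prod_{a=1}^k\Delta(x_{B_a})^2\,\sfs_{\rho^a}[x_{B_0}-x_{B_a}].
\end{equation}
The sum is over the decompositions of $\{1,\dots,n\}$ into disjoint sets with $|B_0|=d+1$ and $|B_a|=d+1-\nu_a$. Here $\sfs_\rho$ is a Schur function, and brackets denote plethystic substitution: $\varphi[\alpha w+\beta v]$ is obtained from the symmetric function $\varphi$ by replacing each power sum $\pi_j$ with $\alpha\pi_j(w)+\beta\pi_j(v)$. The polynomial $F_{d,\lambda}$ has weight $dn-|\lambda|$. It lies in $J$, because among $p$ equal variables two must belong to the same one of the $p-1$ sets.

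\begin{theorem}\label{generation thm}
The polynomials $F_{d,\lambda}$, for $(d,\lambda)\in\PP$, form a minimal generating set of $J$.
\end{theorem}

For triple roots, the weights of the minimal generators begin as follows.
$$\begin{array}{c|l}
n&\text{weights}\\ \hline
3&2,3\\
4&4,6\\
5&8,9,10\\
6&12,14,15,16\\
7&18,19,20,21,22\\
8&24,26,27,28,28,29,30\\
9&32,33,34,35,36,36,37,38,39
\end{array}$$
Their number is that of the compositions of $n$ into $1$'s and $2$'s with no two $1$'s adjacent, which is a Padovan number.

Let $\beta_{i,j}(J)$ be the dimension of the weight $j$ part of $\mathrm{Tor}_i^R(J,\CC)$.

\begin{theorem}\label{Betti thm}
The graded Betti numbers of $J$ are given by
$$\sum_{i,j}\beta_{i,j}(J)\,z^iq^j=\sum_{(d,\lambda)\in\PP}q^{dn-|\lambda|}\prod_{j=0}^{\ell(\lambda)-1}\bigl(1+zq^{n-j}\bigr).$$
\end{theorem}

For example, for sextics with a triple root the right-hand side is
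$$q^{12}+q^{14}+q^{15}+q^{16}+z\,(q^{19}+q^{20}+q^{21}+q^{22})+z^2q^{25}.$$

\begin{corollary}\label{pd cor}
The projective dimension of $R/J$ is $(p-2)\lfloor n/p\rfloor+1$. In particular, $R/J$ is Cohen--Macaulay exactly when $n<2p$.
\end{corollary}

\subsection{Cherednik algebras and a duality of integrals} The idea behind the proofs comes from Griffeth's paper \cite{Gri} and its predecessor \cite{BGS}. There the ideal of the $p$-equals arrangement is treated as a unitary irreducible module for the rational Cherednik algebra with parameter $1/p$. It is generated by Garnir polynomials (products of Vandermonde determinants), it has a basis of non-symmetric Jack polynomials, and its Betti numbers over $\CC[x_1,\dots,x_n]$ become a problem in representation theory.

Our ideal $J$ is the space of invariants in this module. However, the invariants of a minimal resolution do not form a minimal resolution over $R$: for $n=5$ and $p=3$ they give five generators, where three suffice. We therefore use the idea in a different place. For fixed $d$, the partitions $\lambda$ above index the Jack polynomials of degree at most $d$ in each variable in the ideal of the \emph{$m$-equals arrangement in $\nu$ variables}. The unitarity of that ideal, in the analytic form found by Etingof and Stoica \cite{EtSt}, allows us to integrate against the singular weight $|\Delta|^{-2/m}$. These integrals turn out to compute the lowest order terms of the $F_{d,\lambda}$ at the origin.

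The passage between the two arrangements is the next theorem. Fix an integer $s\geq1$. Let $w^1,\dots,w^k$ be disjoint sets of at most $s$ variables each, let $w$ be their union, and let $\Pi(w^a)$ be the product of the variables in $w^a$. For a polynomial $\chi$ put
\begin{equation}\label{I def}
\II^w_\gamma(\chi)=\int\chi\,|\Delta(w)|^{2\gamma}\prod_{a=1}^k|\Delta(w^a)|^2\,\Pi(w^a)^{|w^a|-s}.
\end{equation}
All integrals are over the compact torus, with Haar measure of mass one. Let $\Lambda$ be the ring of symmetric functions over $\CC$.

\begin{theorem}\label{duality thm}
The integral \eqref{I def} converges absolutely for $\gamma\geq-1/m$. Let $v^1,\dots,v^k$ be a second system of variables, with union $v$, such that $|v^a|+|w^a|=s$ for all $a$. Then there is a constant $C\neq0$ such that
$$\II^v_1\bigl(\chi[-v-v^1,\dots,-v-v^k]\bigr)=C\,\II^w_{-1/m}\bigl(\chi(w^1,\dots,w^k)\bigr)\quad\text{for all }\chi\in\Lambda^{\otimes k}.$$
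\end{theorem}

For $k=1$ this is a form of the familiar duality $\alpha\leftrightarrow1/\alpha$ for Jack polynomials of rectangular shape \cite[VI.10]{Mac}, at $\alpha=2$.

\subsection{Structure of the paper} Section \ref{integrals} proves Theorem \ref{duality thm}. In Section \ref{leading} we use it to find the leading monomials of the $F_{d,\lambda}$. In Section \ref{shifted} we deform $J$ to an ideal that is locally a squarefree monomial ideal. This shows that there are no further leading monomials and no cancellations, and gives Theorems \ref{generation thm} and \ref{Betti thm}.

\section{Garnir polynomials and integrals over the torus}\label{integrals}

\subsection{} We follow \cite{Mac} for symmetric functions, writing $\sfe,\sfh,\sfm,\sfs$ for the elementary, complete, monomial and Schur functions and $\leq$ for dominance order. We recall that $\sfe_j[-w]=(-1)^j\sfh_j(w)$.

\subsection{Square integrability} The following is the version for the torus of the integrability result of \cite{EtSt}.

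\begin{lemma}\label{integrable}
The function $|\Delta(w)|^{-2/m}\prod_{a=1}^k|\Delta(w^a)|^2$ is integrable.
\end{lemma}
\begin{proof}
Write the function as $\prod_{i<j}|w_i-w_j|^{\theta_{ij}}$. For a set $A$ of $j\geq2$ indices, let $\theta(A)$ be the sum of the exponents over the pairs in $A$. If $A$ has $j_a$ indices in $w^a$, then
$$\theta(A)+j-1=\sum_aj_a(j_a-1)-\frac{j(j-1)}m+j-1.$$
This is positive if $j<m$. If $j\geq m$, then $\sum j_a^2\geq j^2/k>j^2/m$ shows that it exceeds $j/m-1\geq0$.

Near a point of the torus, the function is comparable to a product over the groups of variables that coincide at that point. So we may consider one group, with real coordinates $t_1<\dots<t_N$ in a bounded interval. Each $|t_i-t_j|$ is comparable to the largest gap between consecutive coordinates from $t_i$ to $t_j$. On a region where the gaps are ordered as $u_1\leq\dots\leq u_{N-1}$, the function is thus comparable to a monomial $\prod u_l^{a_l}$. This is integrable provided that $a_1+\dots+a_l+l>0$ for every $l$. That number is the sum of $\theta(A)+|A|-1$ over the clusters $A$ joined by the $l$ smallest gaps, so it is positive.
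\end{proof}

Since $|\Delta|$ is bounded, the integral \eqref{I def} is holomorphic in $\gamma$ for $\mathrm{Re}\,\gamma>-1/m$ and continuous up to $\gamma=-1/m$. The same holds if $\chi$ depends polynomially on $\gamma$. Identities proved for $\gamma>0$ may therefore be continued to $\gamma=-1/m$.

\subsection{Non-symmetric Jack polynomials} Let $w=(w_1,\dots,w_N)$ and $\gamma>0$, and put $\la f,g\ra=\int f\,\overline g\,|\Delta(w)|^{2\gamma}$. The non-symmetric Jack polynomials $E_\eta$, for $\eta\in\ZZ^N$, are the joint eigenfunctions of the Cherednik operators. They form an orthogonal basis of the Laurent polynomials, unitriangular with respect to the monomials. Every exponent occurring in $E_\eta$ lies in the convex hull of $S_N\eta$ \cite{Opd}. Sahi \cite{Sah} proved that there are constants $c_\eta$ with
\begin{equation}\label{Sahi}
\prod_i(1-w_iY_i)^{-1}\prod_{i,j}(1-w_iY_j)^{-\gamma}=\sum_{\eta\in\ZZ_{\geq0}^N}c_\eta E_\eta(w)E_\eta(Y).
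\end{equation}

The span of the $E_\eta$ with $\eta\in\ZZ_{\geq0}^N$ and $\max\eta\geq s$ is the analog here of the submodules of type $Z$ in \cite{Gri}. It is responsible for the following vanishing.

\begin{lemma}\label{vanishing}
Let $\gamma\geq-1/m$. If $j>s-|w^a|$, then $\II^w_\gamma(\chi\,\sfh_j[w^a+\gamma w])=0$ for every polynomial $\chi$.
\end{lemma}
\begin{proof}
We may assume that $w$ is non-empty and, by continuation, that $\gamma>0$. Let $U$ be the span of the Laurent monomials all of whose exponents are less than $s$. By triangularity, $U$ is spanned by the $E_\eta$ with $\max\eta<s$.

The coefficient of $Y_i^l$ in \eqref{Sahi} is $H_{i,l}:=\sfh_l[w_i+\gamma w]$, so $H_{i,l}$ is a combination of the $E_\eta$ with $\max\eta\geq l$. Hence $H_{i,l}$ is orthogonal to $U$ when $l\geq s$. Since $\overline f\,U\subseteq U$ for each polynomial $f$, the whole ideal $Z\subseteq\CC[w]$ generated by these $H_{i,l}$ is orthogonal to $U$.

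We claim that $\Delta(w^a)\,\sfh_j[w^a+\gamma w]\in Z$. If $b=|w^a|\geq1$, the bialternant formula for $\sfh_c(w^a)$, expanded along a row, gives
$$\Delta(w^a)\,\sfh_j[w^a+\gamma w]=\sum_{w_i\in w^a}\pm\Delta(w^a\setminus w_i)\,H_{i,j+b-1},$$
and $j+b-1\geq s$. If $b=0$, then $j>s$ and $\sfh_j[\gamma w]=H_{1,j}-w_1H_{1,j-1}$. This proves the claim.

Let $f=\prod_{a'}\Delta(w^{a'})$. The integral in the lemma is the scalar product of $f\chi\,\sfh_j[w^a+\gamma w]\in Z$ with $f\prod_{a'}\Pi(w^{a'})^{s-|w^{a'}|}\in U$, so it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{duality thm}} Put $\nu_a=|w^a|$ and $r_a=|v^a|=s-\nu_a$. Let $\mathbf w^1,\dots,\mathbf w^k$ be the generic alphabets of $T=\Lambda^{\otimes k}$, with sum $\mathbf w$. Define $\mathbf v^a=\mathbf w/m-\mathbf w^a$, and let $\mathbf v$ be the sum of these. Because $k=m-1$,
$$\mathbf v=-\mathbf w/m\quad\text{and}\quad \mathbf w^a=-\mathbf v-\mathbf v^a.$$
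Thus the power sums of the $\mathbf v^a$ also generate $T$ freely. The two sides of the theorem are the functionals on $T$ obtained by specializing $\mathbf v^a\mapsto v^a$, respectively $\mathbf w^a\mapsto w^a$, and integrating.

Let $\mathfrak a\subseteq T$ be the ideal generated by
$$\sfe_j[\mathbf w^a]=\pm\sfh_j[\mathbf v^a+\mathbf v]\quad(j>\nu_a),\qquad \sfe_j[\mathbf v^a]=\pm\sfh_j[\mathbf w^a-\mathbf w/m]\quad(j>r_a).$$
Each functional kills the multiples of one family by specialization, and those of the other by Lemma \ref{vanishing}. Both vanish outside degree $D=\sum\nu_ar_a$, by invariance under rotation. Neither is zero, since the integrands attached to $\prod\sfe_{r_a}[\mathbf v^a]^{\nu_a}$ and $\prod\sfe_{\nu_a}[\mathbf w^a]^{r_a}$, respectively, are positive. It is therefore enough to prove that $\dim(T/\mathfrak a)_D\leq1$.

The quotient of $T$ by the first family is the polynomial ring in the coefficients of $W_a(z)=\prod_{w_i\in w^a}(1-zw_i)$, for $1\leq a\leq k$. We claim that the $\sfe_j[\mathbf v^a]$ with $r_a<j\leq s$ form a system of parameters in it. Their number is correct. Up to sign, they are coefficients of the series $W^{1/m}/W_a$, where $W=\prod W_a$. At a common zero there are therefore polynomials $V_a$ of degree at most $r_a$ with
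$$W_aV_a\equiv W^{1/m}\pmod{z^{s+1}}.$$
The product $g=W_aV_a$ has degree at most $s$, so it is independent of $a$. The polynomial $f=gV_1\cdots V_k=g^m/W$ has at most $s$ distinct roots and satisfies $f\equiv1$ modulo $z^{s+1}$. The numerator of $f'/f$, in lowest terms, then has degree less than $s$ and is divisible by $z^s$. Hence $f=1$, so $g=1$ and every $W_a=1$. This proves the claim.

It follows that $T/\mathfrak a$ is a quotient of a complete intersection with Hilbert series
$$\prod_{a=1}^k\prod_{j=1}^{\nu_a}\frac{1-q^{r_a+j}}{1-q^j}.$$
This is a monic polynomial of degree $D$, which finishes the proof. \qed

\section{Leading terms}\label{leading}

\subsection{Coordinates and the monomial order} We use the coordinates $y_i=\pi_{n-i}(x_1,\dots,x_n)$, for $0\leq i\leq n-1$, on $R$. From now on the \emph{degree} of an element of $R$ is its degree in the $y_i$. Put $\mm=(y_0,\dots,y_{n-1})$. For $j>n$ we have $\pi_j\in\mm^2$, by weight.

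We order monomials first by weight. Among monomials of equal weight, one of \emph{smaller} degree is larger. If both weight and degree agree, the larger monomial is the one with the smaller exponent at the last variable where they differ. For a partition $\mu$ with $\mu_1\leq d$ and fewer than $n$ parts, with transpose $\mu'$, put
$$y^{d,\mu}=y_{\mu'_1}y_{\mu'_2}\cdots y_{\mu'_d}.$$
If $\mu<\lambda$, then $\mu'$ is lexicographically larger than $\lambda'$, so $y^{d,\mu}$ is smaller than $y^{d,\lambda}$.

The goal of this section is the following.

\begin{theorem}\label{leading thm}
For $(d,\lambda)\in\PP$, the leading monomial of $F_{d,\lambda}$ is $y^{d,\lambda}$.
\end{theorem}

We fix $(d,\lambda)\in\PP$ and put $s=d+1$ and $r=n-s$. We take $|w^a|=\nu_a$ and $|v^a|=s-\nu_a$, so that $|w|=\nu$ and $|v|=r$. Note that $\nu_a\leq s$, because $2(\nu_a-1)\leq d$.

\subsection{Hankel determinants} For a symmetric polynomial $G$ in $r$ variables and $\varphi\in\Lambda$, define
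$$\tau(G)=\sum_{|B|=s}\Delta(x_B)^2\,G(x_{B^c}),\qquad \Phi_G(\varphi)=\frac1{r!}\int\varphi(v)\,G(v)\,\Pi(v)^{-d}\,|\Delta(v)|^2.$$

\begin{lemma}\label{Hankel}
We have $\tau(G)\in\mm^d$. Suppose that $G$ is homogeneous, and let $Q$ be the part of $\tau(G)$ of degree $d$. Then the substitution $y_0\mapsto1$, $y_i\mapsto\sfe_i$ sends $Q$ to $\pm n\sum_\mu\Phi_G(\sfh_\mu)\,\sfm_\mu\in\Lambda$.
\end{lemma}
\begin{proof}
For a partition $\theta$ with at most $s$ parts, the Cauchy--Binet formula gives
$$\sum_{|B|=s}\Delta(x_B)^2\,\sfs_\theta(x_B)=\det(\pi_{\theta_i+2s-i-j})_{1\leq i,j\leq s},$$
where $\pi_0=n$. All entries lie in $\mm$, except for the last diagonal entry when $\theta_s=0$. Modulo $\mm^{d+1}$, the determinant is therefore zero if $\theta_s>0$, and is otherwise $n$ times its upper left minor of size $d$.

Write $G=\sum c_\kappa\sfs_\kappa$. The polynomial $\sfs_\kappa(x_{B^c})=\sfs_\kappa[x-x_B]$ equals $(-1)^{|\kappa|}\sfs_{\kappa'}(x_B)$, plus symmetric polynomials in $x_B$ with coefficients in $\mm$ independent of $B$. Hence $\tau(G)\in\mm^d$, and only the $\kappa$ inside the rectangle $(d^r)$ contribute to $Q$.

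Let $\mu$ be the complement of $\kappa$ in this rectangle, so that $\mu'_i=r-\kappa'_{s-i}$. Reversing the rows of the minor and using $\pi_j=y_{n-j}$, we obtain
$$Q=\pm n\sum_{\mu\subseteq(d^r)}c_\kappa\det(y_{\mu'_i-i+j})_{1\leq i,j\leq d},$$
where $y_i=0$ for $i<0$. By the dual Jacobi--Trudi formula, the substitution sends this determinant to $\sfs_\mu$.

On the torus we have $\overline{\sfs_\kappa(v)}=\Pi(v)^{-d}\sfs_\mu(v)$. Orthogonality of the characters of the unitary group gives $c_\kappa=\Phi_G(\sfs_\mu)$, and also $\Phi_G(\sfs_\mu)=0$ for $\mu\not\subseteq(d^r)$. Finally, $\sum\Phi_G(\sfs_\mu)\sfs_\mu=\sum\Phi_G(\sfh_\mu)\sfm_\mu$ by the Cauchy identity.
\end{proof}

\subsection{Triangularity} Let $\gamma>0$, and let $P_\kappa$ and $Q_\kappa$ be the dual bases of symmetric Jack functions with parameter $\alpha=1/\gamma$. We use three facts from \cite[VI.10]{Mac}.
\begin{enumerate}
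\item[(a)] $P_\kappa$ is $\sfm_\kappa$ plus a combination of the $\sfm_\mu$ with $\mu<\kappa$. Dually, $\sfh_\mu[\gamma w]$ is $Q_\mu(w)$ plus a combination of the $Q_\kappa(w)$ with $\kappa>\mu$.
\item[(b)] $\la Q_\kappa,P_\mu\ra=0$ for $\kappa\neq\mu$.
\item[(c)] In $\nu$ variables, the norm formula may be written as
\begin{equation}\label{norm}
\la Q_\lambda,P_\lambda\ra=\nu!\prod_{i=1}^\nu\frac{\Gamma(\lambda_i+\gamma(\nu-i+1))}{\Gamma(\gamma)\,\Gamma(\lambda_i+\gamma(\nu-i)+1)}.
\end{equation}
\end{enumerate}

\begin{lemma}\label{triangular}
The number $\II^w_{-1/m}\bigl(\sfh_\mu[-w/m]\prod_a\sfs_{\rho^a}(w^a)\bigr)$ is zero unless $\mu\leq\lambda$, and is non-zero for $\mu=\lambda$.
\end{lemma}
\begin{proof}
Define partitions $\theta^a$ by $\theta^a_i=\lambda^a_i-2(\nu_a-i)$, and put
$$\Psi=\prod_a\Delta(w^a)^2\,\sfs_{\theta^a}(w^a).$$
The $a$th factor is $\sfm_{\lambda^a}(w^a)$ plus terms lower in dominance order. So the symmetrization of $\Psi$ is a positive multiple of $\sfm_\lambda(w)$ plus lower terms.

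The partition $\rho^a$ is the complement of $\theta^a$ in a rectangle with $\nu_a$ rows and $d-2(\nu_a-1)$ columns. On the torus we therefore have
$$\overline\Psi=\pm\prod_a|\Delta(w^a)|^2\,\Pi(w^a)^{\nu_a-s}\,\sfs_{\rho^a}(w^a).$$
Thus for $\gamma>0$,
$$\II^w_\gamma\Bigl(\sfh_\mu[\gamma w]\prod_a\sfs_{\rho^a}(w^a)\Bigr)=\pm\la\sfh_\mu[\gamma w],\Psi\ra.$$
We may replace $\Psi$ by its symmetrization. By (a) and (b) the result vanishes unless $\mu\leq\lambda$. For $\mu=\lambda$ it is \eqref{norm} times a non-zero constant independent of $\gamma$.

Now continue to $\gamma=-1/m$. The conditions on $\lambda$ give $\lambda_i\geq\lfloor(\nu-i)/k\rfloor$, and hence $\lambda_i-(\nu-i)/m+1>0$. As $m\geq2$, no Gamma function in the denominator of \eqref{norm} has a pole at $\gamma=-1/m$. Since $\Gamma$ has no zeros, the limit is not zero.
\end{proof}

\subsection{Proof of Theorem \ref{leading thm}} In a term of \eqref{F def}, put $v=x_{B_0^c}$ and $v^a=x_{B_a}$, so that $x_{B_0}-x_{B_a}=x-v-v^a$. Expand the Schur functions with respect to the alphabet $x$. This writes $F_{d,\lambda}$ as $\tau(G)$ plus a combination of other values of $\tau$ with coefficients in $\mm$, where
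$$G(v)=\sum_{(v^1,\dots,v^k)}\prod_a\Delta(v^a)^2\,\sfs_{\rho^a}[-v-v^a]$$
and the sum is over decompositions of $v$ into sets of the prescribed sizes. By Lemma \ref{Hankel}, we have $F_{d,\lambda}\equiv\tau(G)$ modulo $\mm^{d+1}$.

On the torus, $\Delta(v^a)^2\Pi(v^a)^{-d}=\pm|\Delta(v^a)|^2\Pi(v^a)^{|v^a|-s}$. So there are non-zero constants $C_1,C_2$, independent of $\mu$, with
$$\Phi_G(\sfh_\mu)=C_1\,\II^v_1\Bigl(\sfh_\mu(v)\prod_a\sfs_{\rho^a}[-v-v^a]\Bigr)=C_2\,\II^w_{-1/m}\Bigl(\sfh_\mu[-w/m]\prod_a\sfs_{\rho^a}(w^a)\Bigr).$$
The second equality is Theorem \ref{duality thm}. By Lemmas \ref{Hankel} and \ref{triangular}, the substitution sends the degree $d$ part of $F_{d,\lambda}$ to a non-zero multiple of $\sfm_\lambda$ plus lower terms.

This substitution is injective on forms of degree $d$. It sends $y^{d,\mu}$ to $\sfe_{\mu'}$, which is $\sfm_\mu$ plus lower terms. Hence the degree $d$ part of $F_{d,\lambda}$ is a combination of the $y^{d,\mu}$ with $\mu\leq\lambda$, in which $y^{d,\lambda}$ occurs. \qed

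\section{Shifted diagonals and Betti numbers}\label{shifted}

\subsection{} We now replace a root of multiplicity $p$ by $p$ roots in arithmetic progression. Shifted diagonals of this kind are studied in \cite{FJMM2} and \cite{KMSV}. For $\hbar\neq0$, let $J_\hbar\subseteq R$ be the ideal of the polynomials having roots $z,z+\hbar,\dots,z+m\hbar$ for some $z$.

\subsection{Lifting Garnir polynomials} The ideal of the $p$-equals arrangement in $\CC[x_1,\dots,x_n]$ is generated by the products $\Delta(x_{B_1})\cdots\Delta(x_{B_m})$, over the decompositions of $\{1,\dots,n\}$ into $m$ sets (\cite{LiLi}, \cite[Theorem 1.1]{Gri}). Averaging over $S_n$, and antisymmetrizing the cofactor within each set, shows that $J$ is spanned by the polynomials
\begin{equation}\label{span}
\sum_{\sigma\in S_n}\sigma\Bigl(\chi\prod_{a=1}^m\Delta(x_{B_a})^2\Bigr),\qquad\chi\in\CC[x_1,\dots,x_n].
\end{equation}

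\begin{lemma}\label{lifting}
Every homogeneous $F\in J$ is the value at $\hbar=0$ of a homogeneous $F_\hbar\in R[\hbar]$, with $\hbar$ of weight one, whose value at each $\hbar\neq0$ lies in $J_\hbar$. Moreover, $J_1$ has a free resolution whose ranks are the total Betti numbers of $J$.
\end{lemma}
\begin{proof}
We use a shuffle formula in the style of Feigin and Odesskii. Take $F$ as in \eqref{span}, and write $b(i)=a$ if $i\in B_a$. Put
$$F_\hbar=\pm\sum_{\sigma\in S_n}\sigma\left(\chi\,\frac{\prod_{i\neq j,\ b(i)\leq b(j)}(x_j-x_i-\hbar)}{\prod_{b(i)<b(j)}(x_j-x_i)}\right).$$
Its product with $\Delta(x)$ is an antisymmetric polynomial, so it is a polynomial. For the right sign we have $F_0=F$.

Consider a point with distinct coordinates at which $x_{i_0},\dots,x_{i_m}$ is a progression of step $\hbar\neq0$. The numerator vanishes there unless $b(i_0)>\dots>b(i_m)$. This is impossible, since $b$ takes only $m$ values. The same applies to every permutation of the point, and so by density $F_\hbar\in J_\hbar$.

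Conversely, the top weight part of an element of $J_1$ lies in $J$. So the homogenization of $J_1$ in $R[\hbar]$ reduces modulo $\hbar$ to $J$. As $\hbar$ is a non-zero-divisor on the quotient, the homogenization has the same Betti numbers as $J$. Setting $\hbar=1$ in its minimal resolution gives the last assertion.
\end{proof}

\subsection{A monomial ideal}\label{monomial section} Let $\mm_\hbar\subseteq R$ be the maximal ideal of the polynomial with roots $\hbar,2\hbar,\dots,n\hbar$. For $\hbar\neq0$ these roots are distinct, so the roots are \'etale coordinates at this point. Use the coordinates $u_0=x_1-\hbar$ and $u_i=x_{i+1}-x_i-\hbar$ for $1\leq i<n$. Nearby, only consecutive roots can form a progression of step $\hbar$. Hence the completion of $J_\hbar$ at $\mm_\hbar$ is the completion at the origin of
$$K=\bigcap_{i=1}^{n-m}(u_i,\dots,u_{i+m-1})\subseteq\CC[u_0,\dots,u_{n-1}].$$

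For a composition $c=(c_1,\dots,c_s)$ of $n$, put $C_i=c_1+\dots+c_i$. We call $C_1,\dots,C_{s-1}$ its \emph{cuts}, and write $u_c=u_{C_1}\cdots u_{C_{s-1}}$. Then $u_c\in K$ exactly when all $c_i\leq m$. It is a minimal generator exactly when, in addition, $c_i+c_{i+1}>m$ for all $i$.

These minimal generators correspond to the elements of $\PP$. Indeed, put $d=s-1$, and let $\lambda$ have $b_i=m-c_i$ entries equal to $s-i$. Then $\lambda$ has $sm-n$ entries, and the inequalities $b_i+b_{i+1}\leq k$ are the conditions defining $\PP$. Note that $\ell(\lambda)=b_1+\dots+b_d$.

\begin{lemma}\label{monomial lemma}
The Hilbert series and total Betti numbers of $K$ are
$$\sum_{(d,\lambda)\in\PP}\frac{t^d}{(1-t)^{n-\ell(\lambda)}}\qquad\text{and}\qquad\beta_i(K)=\sum_{(d,\lambda)\in\PP}\binom{\ell(\lambda)}i.$$
\end{lemma}
\begin{proof}
List the minimal generators by increasing degree, and within one degree by decreasing lexicographic order of $c$. Let $\Sigma$ be the union of the intervals $\{C_i+1,\dots,C_i+b_i\}$ for $i<s$. Since $b_i<c_{i+1}$, the set $\Sigma$ consists of $\ell(\lambda)$ integers less than $n$, none of which is a cut of $c$. We claim that the colon of the earlier generators by $u_c$ is $(u_j\mid j\in\Sigma)$.

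If $j$ is in the $i$th interval, move the cut $C_i$ to $j$. This gives a lexicographically larger composition with $s$ parts, all at most $m$. Its monomial divides $u_ju_c$ and is divisible by an earlier generator.

Conversely, suppose that a generator $u_{c'}$ has no cut in $\Sigma$. Then $C'_i\leq C_i$ for $i<s$, by induction, because $C'_i\leq C'_{i-1}+m\leq C_i+b_i<n$. So $c'$ has at least $s$ parts, and if it has exactly $s$ then it is lexicographically at most $c$. Thus every earlier generator is divisible by some $u_j$ with $j\in\Sigma$.

This proves the claim, and the Hilbert series follows. For an ideal with linear quotients in an order of non-decreasing degree, the iterated mapping cone is a minimal resolution \cite{HeTa}. This gives the Betti numbers.
\end{proof}

\subsection{The initial ideal} For $(d,\lambda)\in\PP$, let $M_{d,\lambda}$ be the set of products of $y^{d,\lambda}$ with monomials in $y_{\ell(\lambda)},\dots,y_{n-1}$. These are the monomials whose first $d$ factors, in increasing order of index, have product $y^{d,\lambda}$.

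\begin{theorem}\label{initial thm}
The set of monomials in the initial ideal $\ini(J)$ is the disjoint union of the $M_{d,\lambda}$. In particular, the $F_{d,\lambda}$ form a Gr\"obner basis of $J$.
\end{theorem}
\begin{proof}
The sets $M_{d,\lambda}$ lie in $\ini(J)$ by Theorem \ref{leading thm}. Those with the same $d$ are disjoint. Suppose that $M_{d,\lambda}$ meets $M_{d+e,\mu}$ with $e\geq1$. Then $\lambda$ is obtained from $\mu$ by deleting the first $e$ columns. If $\lambda$ has $\nu$ entries, this gives $\mu_{\nu+1}\leq e$. But $\mu$ has $\nu+em$ entries, so
$$\mu_{\nu+1}\geq2\lfloor(em-1)/k\rfloor\geq2e,$$
a contradiction.

Fix $D$, and let $N_D$ be the number of monomials of degree less than $D$ in the disjoint union. By Lemma \ref{monomial lemma}, $K$ has the same number of monomials of degree less than $D$. Thus
$$N_D=\dim\,(J_\hbar+\mm_\hbar^D)/\mm_\hbar^D\quad\text{for }\hbar\neq0.$$
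By our choice of order, the number of monomials of degree less than $D$ in $\ini(J)$ is $\dim\,(J+\mm^D)/\mm^D$.

Take homogeneous elements of $J$ that are linearly independent modulo $\mm^D$, and lift them by Lemma \ref{lifting}. The Taylor coefficients of the lifts at $\mm_\hbar$, in the coordinates $y_i$, are polynomials in $\hbar$. So the lifts are independent modulo $\mm_\hbar^D$ for general $\hbar$. Hence $\dim\,(J+\mm^D)/\mm^D\leq N_D$, and $\ini(J)$ contains no other monomials.
\end{proof}

\subsection{Proofs of Theorems \ref{generation thm} and \ref{Betti thm}} Completing the resolution of Lemma \ref{lifting} at $\mm_1$ and using Lemma \ref{monomial lemma}, we obtain
\begin{equation}\label{lower}
\sum_j\beta_{i,j}(J)\geq\sum_{(d,\lambda)\in\PP}\binom{\ell(\lambda)}i.
\end{equation}
For $i=0$ this says that $J$ needs at least $|\PP|$ generators. Together with Theorem \ref{initial thm}, this proves Theorem \ref{generation thm}. It also shows that the $y^{d,\lambda}$ are the minimal generators of $\ini(J)$.

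Next we check that $\ini(J)$ is stable. Let $u=y^{d,\lambda}$, whose last variable is $y_{\ell(\lambda)}$, and let $j<\ell(\lambda)$. The monomial $y_ju$ lies in some $M_{e,\mu}$. We have $e\leq d$, because $y_ju$ is not a minimal generator. Therefore $y^{e,\mu}$ divides $y_ju/y_{\ell(\lambda)}$, as required.

By the theorem of Eliahou and Kervaire \cite{ElKe}, the multigraded Betti numbers of a stable ideal have generating function $\sum_u u\prod_{j<\max(u)}(1+zy_j)$. Here $u$ runs over the minimal generators, and $\max(u)$ is the largest index of a variable dividing $u$. Passing to weights gives the right-hand side of Theorem \ref{Betti thm} for the ideal $\ini(J)$.

Finally, $\beta_{i,j}(J)\leq\beta_{i,j}(\ini(J))$ by semicontinuity. By \eqref{lower} the sums over $j$ satisfy the opposite inequality, so equality holds for all $i$ and $j$. \qed

\begin{proof}[Proof of Corollary \ref{pd cor}]
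By Theorem \ref{Betti thm}, the projective dimension of $J$ is the maximum of $\ell(\lambda)$ on $\PP$. In the notation of \ref{monomial section}, pairing adjacent parts gives $\ell(\lambda)\leq k\lceil d/2\rceil$ and $n\geq p\lceil d/2\rceil$. Hence $\ell(\lambda)\leq k\lfloor n/p\rfloor$. Equality holds for the composition formed from $\lfloor n/p\rfloor$ copies of $(1,m)$, followed by the remainder if this is not zero. The last assertion follows because $J$ has codimension $p-1$.
\end{proof}

We end with two questions. The proof shows that the variety of $J$ has the same total Betti numbers and Hilbert--Samuel function at the origin as an arrangement of coordinate subspaces. The other submodules of the polynomial representation described in \cite{Gri} correspond to several roots of multiplicity $p$.

\begin{question}
Are the total Betti numbers of their invariant parts also those of the corresponding shifted ideals at the polynomial with roots $1,2,\dots,n$?
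\end{question}

Any generating set for the homogeneous ideal of binary forms with a root of multiplicity $p$ dehomogenizes to a generating set of $J$, so it has at least $|\PP|$ elements.

\begin{question}
Which representations of $\mathrm{SL}_2$ occur among the minimal generators of the homogeneous ideal?
\end{question}

\end{document}
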